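\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\one}{\mathbf{1}}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}

\title{Transversals of Latin squares modulo 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Best and Wanless proved that $4$ divides the number of transversals of every
Latin square of order $2\bmod4$. We give a short proof that counts the
transversals directly, without determinants, signs of permutations or conjugate
squares. It shows that a Latin square of any even order $n$ has
$(n+2)t_{ij}\bmod4$ transversals, where $t_{ij}$ is the number of transversals
of the array left when row $i$ and column $j$ are deleted.

As further applications we prove two conjectures of Best and Wanless: that
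$t_{ij}+t_{i'j}+t_{ij'}+t_{i'j'}\equiv0\bmod4$ in every Latin square, and that a
Latin square of even order has an even number of odd transversals.

\bigskip
\noindent
Keywords: Latin square, transversal, parity, inclusion-exclusion

\noindent
AMS Classifications 05B15, 05A15
\end{abstract}

\section{\label{s:intro}Introduction}

A \emph{Latin square} $L=[L_{ij}]$ of order $n$ is an $n\times n$ array in which
every row and every column is a permutation of $[n]=\{1,\dots,n\}$. A
\emph{transversal} of an $m\times m$ array is a set of $m$ cells with distinct
rows, distinct columns and distinct symbols. Following \cite{BW20}, we write
$E_n$ for the number of transversals of $L$, and $t_{ij}$ for the number of
transversals of the \emph{depleted} square obtained by deleting row $i$ and
column $j$ from $L$. We assume throughout that $n\ge2$.

In 1990, Balasubramanian~\cite{Bal90} proved that $E_n$ is even whenever $n$ is
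even. Akbari and Alipour~\cite{AA04} extended his method to diagonals with
repeated symbols. Best and Wanless~\cite[Theorem~13]{BW20} then found the
following strengthening.

\begin{theorem}[Best and Wanless]\label{t:main}
The number of transversals in a Latin square of order $n\equiv2\bmod4$ is
divisible by $4$.
\end{theorem}

Their proof, which is the only one we know of, is indirect. It attaches a sign to
each transversal and writes the signed count as a sum of determinants. Two
results of Newman~\cite{New78} on determinants of regular $(0,1)$-matrices show
that this sum is divisible by $4$, with odd and even row sums treated
separately. Finally, the signed counts for three conjugates of $L$ are combined,
using a relation between the three signs of a transversal, to recover $E_n$
modulo $4$.

In \S\ref{s:even} we prove Theorem~\ref{t:main} without any of these steps. We
apply inclusion-exclusion to the rows and columns, rather than to the symbols.
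This expresses $E_n$ itself as a sum over submatrices of $L$. Submatrices come in
complementary sets of four, and the contribution of each set is a polynomial of
which only three terms matter. The theorem can be read off from those terms.

Several of the underlying ideas are old. The inclusion-exclusion is that of
Ryser's formula for the permanent~\cite{Rys63}, used in two coordinates at once.
Pairing complementary terms goes back, in this context, to \cite{Bal90}, and is
applied to Ryser's formula in \cite[Theorems~19 and~21]{BW20}. Discarding terms
of low degree is familiar from the proof of the Chevalley--Warning
theorem~\cite{War35}.

The proof of Theorem~\ref{t:main} ends with \S\ref{s:even}. In
\S\ref{s:depleted} and \S\ref{s:parity} we apply it and its method to
Conjectures~31 and~15 of \cite{BW20}, which to our knowledge were open.

Our only tool is the following standard form of inclusion-exclusion
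(cf.\ \cite[Lemma~4]{BW20}).

\begin{lemma}\label{l:ie}
If $f$ is a polynomial of degree at most $m$ in $z_1,\dots,z_m$, then
\[
\sum_{z\in\{0,1\}^m}(-1)^{m-z_1-\dots-z_m}f(z)
\]
is the coefficient of $z_1\cdots z_m$ in $f$. In particular, the sum is zero if
$\deg f<m$.
\end{lemma}

\begin{proof}
We may assume that $f$ is a monomial. If it omits some $z_i$, then changing the
value of $z_i$ cancels the terms in pairs. Otherwise $f=z_1\cdots z_m$ and the
sum is $1$.
\end{proof}

\section{\label{s:even}Counting transversals for even orders}

Given a Latin square $L$ of order $n$, define polynomials in $x=(x_1,\dots,x_n)$
and $y=(y_1,\dots,y_n)$ by
\[
a=\sum_i x_i,\qquad b=\sum_j y_j,\qquad
q_s=\sum_{(i,j):\,L_{ij}=s}x_iy_j\quad(s\in[n]).
\]
We evaluate them at $x,y\in\{0,1\}^n$. Thus $x$ and $y$ select an $a\times b$
submatrix of $L$, in which symbol $s$ occurs $q_s$ times. Write $\sum$ for a sum
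over all such pairs $(x,y)$, and $\sum'$ for a sum over the pairs with
$x_n=y_n=0$.

Let $e_k$ be the $k$th elementary symmetric polynomial in $q_1,\dots,q_n$, with
$e_0=1$ and $e_k=0$ for $k<0$. It has degree $2k$ in $x$ and $y$, and its
expansion has one term for each set of $k$ cells with distinct symbols. So
Lemma~\ref{l:ie} gives
\begin{equation}\label{e:count}
E_n=\sum(-1)^{a+b}e_n\qquad\text{and}\qquad t_{nn}=\psum(-1)^{a+b}e_{n-1}.
\end{equation}
It also gives $\sum'(-1)^{a+b}f=0$ whenever $\deg f<2n-2$. We call such
polynomials $f$ \emph{negligible}.

The submatrix has $ab$ cells, so $e_1=ab$. Multiplying out $e_1e_k$ and using
$q_s^2\equiv q_s\bmod2$, we get
\begin{equation}\label{e:mod2}
ab\,e_k\equiv(k+1)e_{k+1}+ke_k\bmod2.
\end{equation}

Theorem~\ref{t:main} is the case $n\equiv2\bmod4$ of the next result.

\begin{theorem}\label{t:even}
If $L$ is a Latin square of even order $n$, then $E_n\equiv(n+2)t_{ij}\bmod4$ for
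all $i,j$.
\end{theorem}

\begin{proof}
By permuting rows and columns we may take $i=j=n$. Each symbol occurs $a$ times
in the selected rows and $b$ times in the selected columns. Hence, if $\one$ is
the all-ones vector, complementing $x$ or $y$ changes $q_s$ as follows:
\begin{equation}\label{e:blocks}
\begin{array}{c|cc}
       & y     & \one-y\\ \hline
x      & q_s   & a-q_s\\
\one-x & b-q_s & n-a-b+q_s
\end{array}
\end{equation}
Exactly one of these four pairs of vectors has both last coordinates zero. As $n$
is even, all four have the same sign $(-1)^{a+b}$. Grouping the terms of
\eqref{e:count} in fours therefore gives
\begin{equation}\label{e:four}
E_n=\psum(-1)^{a+b}\big(p(0)+p(a)+p(b)+p(a+b-n)\big),
\end{equation}
where
\[
p(z)=\prod_{s=1}^n(q_s-z)=e_n-ze_{n-1}+z^2e_{n-2}-\cdots.
\]
For each of the four values of $z$ in \eqref{e:four}, the term $z^ke_{n-k}$ has
degree at most $2n-k$, so it is negligible when $k\ge3$. For $k=2$, note that
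\begin{equation}\label{e:squares}
a^2+b^2+(a+b-n)^2=2ab+2a(a-1)+2b(b-1)+\ell,
\end{equation}
where $\ell$ has degree at most $1$, so that $\ell e_{n-2}$ is negligible too.
This leaves
\begin{equation}\label{e:three}
E_n=\psum(-1)^{a+b}\Big(4e_n+(n-2a-2b)e_{n-1}
      +2\big(ab+a(a-1)+b(b-1)\big)e_{n-2}\Big).
\end{equation}
By \eqref{e:mod2} with $k=n-2$, we have $ab\,e_{n-2}\equiv e_{n-1}\bmod2$. Since
$ab(a+b)$ is even, it follows that $(a+b)e_{n-1}$ is even. So are $a(a-1)$ and
$b(b-1)$. Hence \eqref{e:three} reduces to
\[
E_n\equiv\psum(-1)^{a+b}(n+2)e_{n-1}=(n+2)t_{nn}\bmod4.\qedhere
\]
\end{proof}

Theorem~\ref{t:even} also shows that $E_n$ is even for all even $n$. For
$n\equiv0\bmod4$ it says that $E_n\equiv2t_{ij}\bmod4$, which is one of the
congruences predicted in \cite[Conjecture~44]{BW20}.

\section{\label{s:depleted}Congruences for depleted Latin squares}

In this section $n$ may have either parity. Complementing $x$ multiplies
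$(-1)^{a+b}$ by $(-1)^n$ and turns $e_n$ into $(-1)^np(b)$, and similarly for
$y$. These signs cancel, so \eqref{e:four} and \eqref{e:three} hold for all $n$.
Reading \eqref{e:three} modulo $2$ gives $E_n\equiv nt_{ij}\bmod2$, which for odd
$n$ is \cite[Theorem~28]{BW20}.

The same grouping of terms compares the $t_{ij}$ with each other. Part (a) below
is \cite[Corollary~24]{BW20}, and part (b) is \cite[Conjecture~31]{BW20}.

\begin{theorem}\label{t:depleted}
Let $L$ be a Latin square of order $n$. For all $i,i',j,j'$,
\begin{enumerate}
\item[\rm(a)] $t_{ij}\equiv t_{i'j'}\bmod2$, and
\item[\rm(b)] $t_{ij}+t_{i'j}+t_{ij'}+t_{i'j'}\equiv0\bmod4$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:ie}, $t_{ij}=\sum(-1)^{a+b}x_iy_je_{n-1}$. The $(n-1)$th
elementary symmetric polynomial in $q_1-z,\dots,q_n-z$ is
\[
h(z)=-p'(z)=e_{n-1}-2ze_{n-2}+3z^2e_{n-3}-\cdots.
\]
Complementing $x$ negates $x_i-x_{i'}$, multiplies $(-1)^{a+b}$ by $(-1)^n$, and
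by \eqref{e:blocks} turns $e_{n-1}$ into $(-1)^{n-1}h(b)$. The three signs
cancel, so
\[
t_{ij}-t_{i'j}=\sum_{x,y:\,x_n=0}(-1)^{a+b}(x_i-x_{i'})y_j\big(h(0)+h(b)\big).
\]
Here $h(0)+h(b)$ equals $2e_{n-1}-2be_{n-2}$ plus terms of degree at most $2n-4$.
Those terms contribute nothing, by Lemma~\ref{l:ie} in $2n-1$ variables. Hence
$t_{ij}\equiv t_{i'j}\bmod2$. Applying this to the transpose of $L$ as well
proves (a).

By (a), the sum in (b) is congruent modulo $4$ to
$D=t_{ij}-t_{i'j}-t_{ij'}+t_{i'j'}$. Put $g=(x_i-x_{i'})(y_j-y_{j'})$, so that
$D=\sum(-1)^{a+b}g\,e_{n-1}$. We group the terms in fours, with signs cancelling
as above, then use \eqref{e:squares} and discard negligible terms. This gives
\begin{align*}
D&=\psum(-1)^{a+b}g\,\big(h(0)+h(a)+h(b)+h(a+b-n)\big)\\
 &=\psum(-1)^{a+b}g\,\Big(4e_{n-1}+2(n-2a-2b)e_{n-2}
      +6\big(ab+a(a-1)+b(b-1)\big)e_{n-3}\Big)\\
 &\equiv2\psum(-1)^{a+b}g\,(ne_{n-2}+ab\,e_{n-3})\bmod4.
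\end{align*}
By \eqref{e:mod2} with $k=n-3$, we have
$ne_{n-2}+ab\,e_{n-3}\equiv(n-3)e_{n-3}\bmod2$. As $g\,e_{n-3}$ is negligible,
$D\equiv0\bmod4$.
\end{proof}

\section{\label{s:parity}Counting transversals by their parity}

Call a transversal \emph{even} or \emph{odd} according to the parity of the
permutation that sends its rows to its columns. Let $E_n^{\pm}$ be the number of
even transversals minus the number of odd ones. The original proof of
Theorem~\ref{t:main} shows along the way that $E_n^\pm\equiv E_n\bmod4$ when
$n\equiv2\bmod4$, and \cite[Conjecture~15]{BW20} asserts that this holds for all
even $n$. (The conjecture has two parts, shown to be equivalent in
\cite[Lemma~16]{BW20}.) We deduce it from Theorem~\ref{t:even}. The determinant
calculation below is adapted from \cite[Theorem~12]{BW20} and \cite{New78}.

\begin{theorem}\label{t:signed}
If $L$ is a Latin square of even order $n$, then $E_n^\pm\equiv E_n\bmod4$.
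Equivalently, $L$ has an even number of odd transversals.
\end{theorem}

\begin{proof}
Let $A(z)$ be the matrix obtained from $L$ by replacing each symbol $s$ by a
variable $z_s$, and put $k=z_1+\dots+z_n$. Let $\Delta(z)$ be the determinant of
$A(z)$ with its last column replaced by ones. All rows of $A(z)$ sum to $k$, so
$\det A(z)=k\Delta(z)$. Subtracting the column of ones from the other $n-1$
columns shows that $\Delta(\one-z)=-\Delta(z)$. By Lemma~\ref{l:ie}, and pairing
$z$ with $\one-z$,
\[
E_n^\pm=\sum_{z\in\{0,1\}^n}(-1)^kk\Delta(z)
       =\sum_{z:\,z_n=0}(-1)^k(2k-n)\Delta(z).
\]
If $k$ is odd, then $2k-n\equiv n+2\bmod4$. If $k$ is even, then the matrix
defining $\Delta(z)$ has even column sums, so $\Delta(z)$ is even. In both cases
$(2k-n)\Delta(z)\equiv(n+2)\Delta(z)\bmod4$. Since $\Delta$ has degree $n-1$,
Lemma~\ref{l:ie} now gives $E_n^\pm\equiv-(n+2)u\bmod4$, where $u$ is the
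coefficient of $z_1\cdots z_{n-1}$ in $\Delta$.

Modulo $2$, $u$ counts the sets of $n-1$ cells of $L$ in distinct rows that use
each column in $[n-1]$ and each symbol in $[n-1]$ once. The number of these sets
is $t_{nn}$ for the Latin square $L'$ obtained by exchanging the roles of rows
and symbols in $L$. As $L'$ also has $E_n$ transversals, Theorem~\ref{t:even}
applied to $L'$ gives $E_n\equiv(n+2)u\equiv E_n^\pm\bmod4$.
\end{proof}

\section{\label{s:conclusion}Concluding remarks}

The proof of Theorem~\ref{t:even} uses the Latin property of both the rows and
the columns, in \eqref{e:blocks}. This is to be expected, since examples in
\cite{BW20} show that Theorem~\ref{t:main} fails if only the rows are required to
be permutations.

Computations reported in \cite{BW20} suggest that no stronger divisibility holds
for general Latin squares. Much higher powers of $2$ do arise for tables of
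groups with a normal subgroup of order $2$; see \cite{DJWW26}. Since
\eqref{e:three} is an exact identity, it may be of use for such special classes.
It may also help with the congruences in \cite[Conjecture~44]{BW20} that we have
not addressed.

\end{document}
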